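# Equipolarity classes of Galton–Watson trees beyond finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pemantle and Peres proved that Galton–Watson trees with the same mean and finite offspring variance have the same polar sets. We determine exactly when two Galton–Watson trees have the same polar sets, assuming only that $\mathbb E[\xi\log^\varepsilon\xi]<\infty$ for some $\varepsilon>0$, where $\xi$ is the number of offspring. This happens if and only if their annealed percolation probabilities are comparable. We also show that quenched and annealed hitting probabilities are comparable, uniformly over all targets, exactly under the Kesten–Stigum condition.

## 1. Introduction

Trees are rooted, ordered, locally finite and without leaves. A *target* is a closed set $B\subseteq\mathbb R^{\mathbb N}$ together with a law $F$ on $\mathbb R$, which we suppress from the notation. Give the non-root vertices of a tree $T$ independent labels with law $F$. Let $P(T;B)$ be the probability that the labels along some ray form a sequence in $B$. Following Evans [5], call $B$ *polar* for $T$ if $P(T;B)=0$. Trees with the same polar targets are *equipolar*.

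A *product target* has uniform labels on $[0,1]$ and $B=\prod_n[0,\pi_n]$ with $0<\pi_n\le1$. By Lyons [7], it is polar exactly when the tree has zero capacity in the gauge $n\mapsto(\pi_1\cdots\pi_n)^{-1}$. Trees with the same polar product targets are therefore called *capacity-equivalent*.

Let $\Gamma$ be a Galton–Watson tree with offspring variable $\xi\ge1$, mean $m>1$ and generation sizes $Z_n$. As in [9], trees that can die out reduce to this case by keeping only infinite lines of descent. Put
$$\bar P(B)=\mathbb E\,P(\Gamma;B),\qquad G(s)=1-\mathbb E(1-s)^\xi .$$
For $0<p\le1$, let $\theta(p)$ be the largest solution in $[0,1]$ of $x=G(px)$. This is the annealed probability that the root survives Bernoulli($p$) percolation. Primes always refer to a second Galton–Watson tree $\Gamma'$.

### Previous results

- Pemantle and Peres [9, Theorem 1.1 and Remark 1] proved that if $m=m'$ and both variances are finite, then almost surely $P(\Gamma;B)\asymp P(\Gamma';B)$ uniformly in $B$. In particular the trees are equipolar.
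- Pemantle [8] proved that an infinite-variance tree has strictly more polar sets than a finite-variance tree of the same mean.
- For heavy-tailed offspring, particular percolation problems have been studied by Archer and Vogel [1] and by Ayuso Ventura and Berger [3].

These results do not compare the polar sets of two infinite-variance trees. To my knowledge, it was not known even whether two independent trees with the *same* infinite-variance law are equipolar.

### New results

Our only moment assumption is
$$\mathbb E[\xi(\log\xi)^\varepsilon]<\infty\quad\text{for some }\varepsilon>0. \tag{H}$$
It is weaker than the Kesten–Stigum condition $\mathbb E[\xi\log\xi]<\infty$.

**Theorem 1.** *Suppose $\xi$ and $\xi'$ satisfy (H). The following are equivalent.*

(i) *There is $D<\infty$ such that $\theta(p)/D\le\theta'(p)\le D\theta(p)$ for all $p$.*

(ii) *Almost surely there is $C<\infty$ such that $P(\Gamma;B)/C\le P(\Gamma';B)\le CP(\Gamma;B)$ for all targets $B$.*

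(iii) *Almost surely, $\Gamma$ and $\Gamma'$ are equipolar.*

(iv) *With positive probability, $\Gamma$ and $\Gamma'$ are capacity-equivalent.*

*The one-sided bound $\theta\le D\theta'$ implies that almost surely $P(\Gamma;\cdot)\le CP(\Gamma';\cdot)$ for some $C$. If (i) fails, there is a deterministic product target that is almost surely polar for one tree and almost surely nonpolar for the other.*

**Theorem 2.** *Assume (H). Almost surely, for every $\eta>0$ there is $C<\infty$ such that*
$$C^{-1}\bar P(B)^{1+\eta}\le P(\Gamma;B)\le C\bar P(B)\qquad\text{for all targets }B.$$
*In particular, the family of polar targets is almost surely deterministic. One may take $\eta=0$ if and only if $\mathbb E[\xi\log\xi]<\infty$.*

Finite variance gives $\theta(p)\asymp(p-1/m)_+$, so Theorem 1 contains the Pemantle–Peres theorem. Problem (1) of [9] asks whether capacity-equivalence implies equipolarity. Theorem 1 answers it affirmatively for pairs of Galton–Watson trees satisfying (H).

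**Corollary 3.**

(a) *Suppose $\mathbb P(\xi>k)\asymp k^{-a}$ and $\mathbb P(\xi'>k)\asymp k^{-a'}$ with $a,a'\in(1,2]$. The trees are almost surely equipolar if and only if $m=m'$ and $a=a'$.*

(b) *Suppose $\mathbb P(\xi>k)\sim c/(k\log^{1+b}k)$ and $\mathbb P(\xi'>k)\sim c'/(k\log^{1+b}k)$, with $b,c,c'>0$ and $c\ne c'$. The trees are almost surely not equipolar, even if $m=m'$.*

Thus each mean carries a continuum of equipolarity classes, and equal means with comparable tails do not suffice in general. I do not know whether (H) can be weakened to $m<\infty$.

### Method

The main step is a law of large numbers for sums $\sum_iP(T_i;B)$ over independent trees, uniform over targets of every depth (Proposition 5). We bound Rademacher averages one generation at a time, using that convex combinations cost nothing. This idea comes from the theory of neural networks [4]. The usual argument loses a constant factor in each layer. We avoid this by propagating the linear part of the recursion exactly along a truncated tree, and applying contraction only to a summable remainder. The separating target in Section 5 develops the block construction of [8].

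## 2. Preliminaries

The map $G$ is an increasing concave bijection of $[0,1]$, with $s<G(s)\le ms$ on $(0,1)$. Write $G^n$, $n\in\mathbb Z$, for its iterates. For fixed $a,b\in(0,1)$,
$$G^{-n}(a)\to0,\qquad G^{-n}(a)\asymp G^{-n}(b)\qquad(n\ge0). \tag{1}$$
Indeed, $a\ge G^{-k}(b)$ for some $k$, and then $G^{-n}(a)\ge m^{-k}G^{-n}(b)$.

### Quoted results

We use two classical theorems [2, Chapter I].

- **Seneta–Heyde.** For $a\in(0,1)$, $Z_nG^{-n}(a)$ converges almost surely to a limit in $(0,\infty)$.
- **Kesten–Stigum.** The almost sure finite limit of $Z_n/m^n$ is positive if $\mathbb E[\xi\log\xi]<\infty$, and zero otherwise.

For processes $X_1(f),\dots,X_k(f)$ on a common index set, put
$$\mathcal R(X_i)=\mathbb E\sup_f\Big|\sum_i\epsilon_iX_i(f)\Big|,$$
where the $\epsilon_i$ are independent fair signs, independent of the processes. We use two inequalities [6, Lemma 6.3 and Theorem 4.12].

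- **Symmetrization.** For independent integrable processes, $\mathbb E\sup_f|\sum_i(X_i(f)-\mathbb EX_i(f))|\le2\mathcal R(X_i)$.
- **Contraction.** If each $\phi_i$ is 1-Lipschitz with $\phi_i(0)=0$, then $\mathcal R(\phi_i(X_i))\le2\mathcal R(X_i)$.

### Functions of trees

Write $T_v$ for the subtree rooted at $v$. For a function $f$ from trees to $[0,1]$, put
$$\bar f=\mathbb Ef(\Gamma),\qquad \Phi f(T)=1-\prod_{|v|=1}(1-f(T_v)).$$
Then $\overline{\Phi f}=G(\bar f)$.

Given $\sigma\in(0,1]$, let $\mathcal F_0$ consist of the constants in $[0,\sigma]$. Let $\mathcal F_{h+1}$ consist of the finite sums
$$f=c+\sum_i\mu_i\Phi g_i,\qquad g_i\in\mathcal F_h,\quad c,\mu_i\ge0,\quad c+\sum_i\mu_i\le1, \tag{2}$$
that satisfy $\bar f\le\sigma$. These classes increase with $h$. Put $\mathcal F=\mathcal F_\infty=\bigcup_h\mathcal F_h$.

Let $\mathcal C$ be the class obtained with $\sigma=1$. It does not depend on the offspring law. The notation $\mathcal F$ will always refer to a small $\sigma$ chosen below.

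These classes are countable unions of continuously parametrized finite-dimensional families, so all suprema below are measurable. Each $f\in\mathcal C$ depends on finitely many generations. Hence, if $\bar f=0$, then $f$ vanishes on every tree whose offspring numbers lie in the support of $\xi$.

**Lemma 4.** *For each $f\in\mathcal C$ there are $f^-,f^+\in\mathcal F$ with*
$$f^-\le f\le f^+/\sigma,\qquad \overline{f^-}=\sigma\bar f,\qquad \overline{f^+}\le\bar f.$$

*Proof.* For constants take $f^\pm=\sigma f$. Otherwise use induction and (2), and put $u^\pm=c+\sum_i\mu_i\Phi g_i^\pm$.

Since $G(\sigma s)\ge\sigma G(s)$, we have $\overline{u^-}\ge\sigma\bar f$. Also $u^-\le f$. Obtain $f^-$ by scaling $u^-$ down to mean $\sigma\bar f$.

Independent thinning gives $\Phi(\sigma g)\ge\sigma\Phi g$, so $u^+\ge\sigma f$. Also $\overline{u^+}\le\bar f$. Take $f^+=u^+$ if $\overline{u^+}\le\sigma$, and $f^+\equiv\sigma$ otherwise. ∎

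### Reduction to finite targets

A *finite target* is a condition on the first $h$ labels given by a finite union of Borel rectangles. As in [9, Section 5], it suffices to prove our inequalities for these.

Indeed, let $B_h$ be the closure of the projection of $B$ to $\mathbb R^h$. König's lemma gives $P(T;B_h)\downarrow P(T;B)$. Changing $B_h$ on a set of $F^{\otimes h}$-measure $a$ changes $P(T;B_h)$ by at most $a$ times the size of generation $h$. So we may approximate $B_h$ by finite unions of rectangles, with convergence for every tree. The values of $\bar P$ converge by bounded convergence.

Fix a finite target and independent labels $L_1,L_2,\dots$ with law $F$. Write $\mathsf E$ for expectation over these labels, and $\mathsf E_n$ for conditional expectation given the first $n$. Define
$$p_n(T)=P\big(T;\{y:(L_1,\dots,L_n,y)\in B\}\big),\qquad g_n=\mathsf E_np_{n+1}.$$
Then
$$p_0=P(\cdot\,;B),\qquad p_n=\Phi g_n. \tag{3}$$
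For $n\ge h$, $p_n$ is the constant 0 or 1. Thus $p_n,g_n\in\mathcal C$ for all $n$.

### Parameters

For $j\ge0$ put $d_j=2^j\,\mathbb P(2^{j-1}<\xi\le2^j)$. By (H), $\sum_jd_j(1+j)^\varepsilon<\infty$. Fix $\beta\in[3/4,1)$ with $\varepsilon\beta/(1-\beta)>1$. Hölder's inequality gives
$$\sum_jd_j^\beta<\infty. \tag{4}$$
Set
$$\delta=(1-\beta)/4,\qquad \alpha=\beta+2\delta<1,\qquad \langle x\rangle=\min(x,1/x).$$

We take $\sigma$ to be a negative power of 2 with $\frac{dG}{ds}(\sigma)\ge m^\alpha$. An *orbit* is a sequence $s_n=G^{-n}(s_0)$ with $0<s_0\le\sigma$. Every orbit satisfies
$$m^\alpha\le s_n/s_{n+1}\le m. \tag{5}$$
Summing geometric series gives, for $a,x>0$,
$$\sum_{n\ge0}\langle xs_n\rangle^a\le C_a\min(1,x\sigma)^a, \tag{6}$$
where $C_a$ does not depend on $x$, $s_0$ or $\sigma$.

## 3. A uniform law of large numbers

Let $T_1,T_2,\dots$ be independent copies of $\Gamma$.

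**Proposition 5.** *If $\sigma$ is sufficiently small, then for every $h\le\infty$,*
$$\mathbb E\sup_{f\in\mathcal F_h,\ \bar f\le s}\Big|\sum_{i=1}^K(f(T_i)-\bar f)\Big|\le(Ks)^\beta\qquad(K\ge0,\ 0<s\le\sigma). \tag{$I_h$}$$

The proof is by induction on $h$. **In this section, constants $C$ depend only on the offspring law and $\beta$, and not on $h$ or $\sigma$.**

**Lemma 6 (products).** *Let $(X_i)_{i\le k}$ and $(Y_i)_{i\le k}$ be two independent families of $[0,1]$-valued processes. Suppose that $\mathbb E\sup X_i\le\lambda$ for all $i$, that $\mathcal R((X_i)_{i\in I})\le b|I|^\beta$ for all $I\subseteq\{1,\dots,k\}$, and that the same holds for $Y$. Then*
$$\mathcal R(X_iY_i)\le8b(\lambda k)^\beta.$$

*Proof.* Put $x_i=\sup X_i$ and $y_i=\sup Y_i$. Let $\phi_i(t)=\min(t^2/(4x_iy_i),x_iy_i)$, with $\phi_i=0$ if $x_iy_i=0$. This function is 1-Lipschitz, and
$$X_iY_i=\phi_i(y_iX_i+x_iY_i)-\phi_i(y_iX_i-x_iY_i).$$
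Contraction, conditionally on the processes, gives
$$\mathcal R(X_iY_i)\le4\mathcal R(y_iX_i)+4\mathcal R(x_iY_i).$$
Given $Y$, choose a random set $I$ containing each $i$ with probability $y_i$, independently of $X$ and the signs. By Jensen's inequality,
$$\mathcal R(y_iX_i)\le\mathcal R(\mathbf 1_{i\in I}X_i)\le b\,\mathbb E|I|^\beta\le b(\lambda k)^\beta.$$
The other term is symmetric. ∎

For a finite family $A$ of trees, define functions of $f$ by
$$\Sigma_A=\sum_{T\in A}f(T),\qquad \Pi_A=\prod_{T\in A}(1-f(T)),\qquad Q_A=1-\Pi_A,\qquad \Lambda_A=\Sigma_A-Q_A\ge0.$$
If $A$ is split into two parts $A^1,A^2$, then
$$\Lambda_A=\Lambda_{A^1}+\Lambda_{A^2}+Q_{A^1}Q_{A^2},\qquad \Pi_A=\Pi_{A^1}\Pi_{A^2}. \tag{7}$$
A *$j$-group* is a family of independent copies of $\Gamma$ whose size is deterministic and lies in $[\lfloor2^{j-1}\rfloor,2^j]$. For $j\ge1$, splitting it as evenly as possible gives two $(j-1)$-groups.

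**Lemma 7 (groups).** *Assume $(I_h)$. Let $s\le\sigma$ be a power of 2, and take suprema over $\{f\in\mathcal F_h:s/2<\bar f\le s\}$. Let $A_1,\dots,A_k$ be independent $j$-groups, and put $z=2^js$. Then:*

(a) $\mathcal R(\Sigma_{A_i}-|A_i|\bar f)\le2(kz)^\beta$.

(b) *If $z\le1$, then $\mathcal R(\Lambda_{A_i})\le C(kz)^\beta z^\delta$ and $\mathcal R(Q_{A_i})\le C(kz)^\beta$.*

(c) *If $z\ge1$, then $\mathcal R(Q_{A_i})\le C(kz)^\beta z^{-\delta}$.*

*Proof.* (a) Condition on the signs. Apply $(I_h)$ separately to the trees with positive sign and those with negative sign.

(b) Write $z_j=2^js$. For $z_j\le1$, let $b_j$ be the least constant such that $\mathcal R(\Lambda_{A_i})\le b_j(kz_j)^\beta$ for all $k$ and all choices of $j$-groups. Then $b_0=0$. Since $\mathcal R(|A_i|\bar f)\le z_j\sqrt k\le(kz_j)^\beta$, part (a) gives
$$\mathcal R(Q_{A_i})\le(3+b_j)(kz_j)^\beta. \tag{8}$$
By $(I_h)$, each half of a $j$-group satisfies
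$$\mathbb E\sup Q\le\mathbb E\sup\Sigma\le z_j+z_j^\beta\le2z_j^\beta.$$
Use (7), and apply Lemma 6 with $b=(3+b_{j-1})z_{j-1}^\beta$ and $\lambda=2z_j^\beta$. This gives
$$b_j\le2^{1-\beta}b_{j-1}+8(3+b_{j-1})z_j^{\beta^2}.$$
Hence $r_j=b_jz_j^{-\beta^2}$ satisfies
$$r_j\le2^{1-\beta-\beta^2}\big(1+8z_j^{\beta^2}\big)r_{j-1}+24.$$
Here $1-\beta-\beta^2<0$, and $\prod_{j:z_j\le1}(1+8z_j^{\beta^2})\le C$. Therefore $r_j\le C$. Since $\beta^2\ge\delta$, this and (8) prove (b).

(c) For $z_j\ge1$, let $c_j$ be the least constant such that always $\mathcal R(\Pi_{A_i})\le c_j(kz_j)^\beta$. When $z_j=1$, part (b) and $\mathcal R(1)\le\sqrt k$ give $c_j\le C$.

Suppose $z_j\ge2$. Each half $A$ of a $j$-group has $|A|\bar f\ge z_j/8$. Using $\Pi_A\le e^{-\Sigma_A}$, $(I_h)$ and Markov's inequality,
$$\mathbb E\sup\Pi_A\le e^{-z_j/16}+\mathbb P(\inf\Sigma_A<z_j/16)\le32z_j^{\beta-1}.$$
Now (7) and Lemma 6 give
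$$c_j\le Cz_j^{-\beta(1-\beta)}c_{j-1}.$$
The multiplier exceeds 1 for only a bounded number of $j$, so $c_j\le C$. Using the recursion once more gives $c_j\le Cz_j^{-\beta(1-\beta)}\le Cz_j^{-\delta}$. Finally, $Q=1-\Pi$ and $\sqrt k\le(kz)^\beta z^{-\delta}$. ∎

Let $V$ be a finite family of trees, identified with their roots. For $v\in V$, let $A_v$ be the family of subtrees at the children of $v$, and let $N_v=|A_v|$. For $t>0$ define
$$\zeta_v(f)=Q_{A_v}(f)-\mathbf 1_{\{N_vt\le1\}}\big(\Sigma_{A_v}(f)-N_v\bar f\big),$$
$$R_{V,t}(f)=\sum_{v\in V}\big(\zeta_v(f)-G(\bar f)\big),\qquad \mathcal E_h(V,t)=\sup_{f\in\mathcal F_h}\frac{|R_{V,t}(f)|}{\max(1,\bar f/t)^\alpha}.$$

**Lemma 8 (one generation).** *Assume $(I_h)$. If $V$ consists of $K$ independent copies of $\Gamma$, then*
$$\mathbb E\,\mathcal E_h(V,t)\le C(Kt)^\beta\omega(t),\qquad\text{where }\ \omega(t)=\sum_jd_j^\beta\langle2^jt\rangle^\delta.$$

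*Proof.* Fix a power of two $s\le\sigma$, put $u=s/t$, and first restrict to $s/2<\bar f\le s$. The $\zeta_v(f)$ are independent with mean $G(\bar f)$. So $\mathbb E\sup|R_{V,t}|\le2\mathcal R(\zeta_v)$.

Condition on the numbers $N_v$. Sort the vertices by the $j$ for which $2^{j-1}<N_v\le2^j$, and by whether $N_vt\le1$. Consider one class with $k$ members, and put $z=2^js=u\,2^jt$.

*If $N_vt\le1$, the class contributes at most $C(kz)^\beta z^\delta$.* For $z\le1$, use $\zeta_v=N_v\bar f-\Lambda_{A_v}$, Lemma 7(b), and $z\sqrt k\le(kz)^\beta z^\delta$. For $z>1$, use Lemma 7(a) and (c).

*If $N_vt>1$, the class contributes at most $C(kz)^\beta z^{-\delta}$.* Here $\zeta_v=Q_{A_v}$, and Lemma 7(b) or (c) applies.

In the first case $2^jt<2$, and in the second $2^jt>1$. Both bounds are therefore at most
$$C(kz)^\beta\langle2^jt\rangle^\delta\langle u\rangle^{-\delta}.$$
By Jensen's inequality, $\mathbb E(kz)^\beta\le(Ksd_j)^\beta$. Summing over the classes gives
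$$\mathbb E\sup_{s/2<\bar f\le s}|R_{V,t}(f)|\le C(Kt)^\beta\omega(t)\,u^\beta\langle u\rangle^{-\delta}.$$
Divide by $\max(1,u/2)^\alpha$. The factor depending on $u$ becomes $O(u^{\beta-\delta})$ for $u\le1$ and $O(u^{-\delta})$ for $u>1$. Its sum over dyadic $s$ is bounded. ∎

The next lemma is deterministic.

**Lemma 9 (expansion).** *Let $(s_n)$ be an orbit and $V_0$ a finite family of trees. Let $V_{n+1}$ consist of the children of those $v\in V_n$ with $N_vs_{n+1}\le1$. For $h\le\infty$ and $f\in\mathcal F_{h+1}$,*
$$\big|\Sigma_{V_0}(f)-|V_0|\bar f\big|\le\Big(1+\frac{m\bar f}{s_0}\Big)\sum_{n\ge0}\mathcal E_h(V_n,s_{n+1}).$$

*Proof.* The functional $\Delta_n(f)=\Sigma_{V_n}(f)-|V_n|\bar f$ is linear and vanishes on constants. By the definitions,
$$\Delta_n(\Phi g)=\Delta_{n+1}(g)+R_{V_n,s_{n+1}}(g).$$

Define a Markov chain of functions starting at $f_0=f$. Write $f_n$ in the form (2), with the $g_i$ in a strictly earlier class and with an empty sum for constants. Let $f_{n+1}=g_i$ with probability $\mu_i$, and $f_{n+1}=0$ with the remaining probability. The chain lies in $\mathcal F_h$ after its first step and reaches 0 in a bounded number of steps. With $\mathbf E$ denoting its expectation,
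$$\Delta_0(f)=\sum_{n\ge0}\mathbf E\,R_{V_n,s_{n+1}}(f_{n+1}).$$
It remains to show that, for every $n$,
$$\mathbf E\max(1,\bar f_n/s_n)^\alpha\le1+m\bar f/s_0. \tag{9}$$

Let $J$ equal $G$ on $[0,\sigma]$, continued along its tangent line on $[\sigma,\infty)$. Then $J$ is increasing and concave, and $m^\alpha x\le J(x)\le mx$. By (2), $\bar f_n\ge\mathbf E[J(\bar f_{n+1})\mid f_n]$. Jensen's inequality for the concave iterates of $J$ gives $\mathbf EJ^n(\bar f_n)\le\bar f$.

Suppose $m^k\le\bar f_n/s_n<m^{k+1}$ with $k\ge0$. Then $\bar f_n\ge J^k(s_n)$, so
$$J^n(\bar f_n)\ge J^k(s_0)\ge m^{\alpha k}s_0\ge m^{-1}s_0(\bar f_n/s_n)^\alpha.$$
Taking expectations proves (9). ∎

**Proof of Proposition 5.** The statement $(I_0)$ is trivial. Assume $(I_h)$, and apply Lemma 9 with $s_0=s$ and $V_0=(T_1,\dots,T_K)$.

Since $G(t)\ge\mathbb E[\xi t-(\xi t)^2;\ \xi t\le1]$,
$$\mathbb E[\xi;\ \xi s_i\le1]\le\frac{s_{i-1}}{s_i}\Big(1+\mathbb E[\xi\langle\xi s_i\rangle]\Big).$$
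By (6), $\sum_i\mathbb E[\xi\langle\xi s_i\rangle]\le C$. Hence
$$\mathbb E|V_n|=K\prod_{i=1}^n\mathbb E[\xi;\ \xi s_i\le1]\le CKs/s_n.$$
Given the first $n$ generations, the subtrees at $V_n$ are independent copies of $\Gamma$. Lemma 8 and Jensen's inequality give
$$\mathbb E\,\mathcal E_h(V_n,s_{n+1})\le C(Ks)^\beta\omega(s_{n+1}).$$
By Lemma 9 and (6), the left side of $(I_{h+1})$ is at most
$$C(Ks)^\beta\sum_jd_j^\beta\min(1,2^j\sigma)^\delta.$$
The sum tends to zero as $\sigma\to0$, by (4). The constant $C$ depends on neither $h$ nor $\sigma$. So one choice of $\sigma$ makes $(I_h)$ imply $(I_{h+1})$ for every $h$. Monotone convergence gives $(I_\infty)$. ∎

## 4. Estimates on a single tree

Fix this $\sigma$; constants may now depend on it. Put $s_n=G^{-n}(\sigma)$, let $\Gamma(n)$ be generation $n$, and let
$$S_n(f)=\sum_{v\in\Gamma(n)}f(\Gamma_v).$$

**Proposition 10.** *Almost surely there are finite $M,n_1$ and a summable sequence $\lambda_n\ge0$ such that, for all $n\ge n_1$ and $f\in\mathcal C$:*

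(a) $S_n(f)\le M\max(1,\bar f/s_n)$.

(b) *If $\bar f\ge s_n$, then $S_n(f)\ge M^{-1}\bar f/s_n$.*

(c) *If $\bar f\le s_{n+1}$, then $S_{n+1}(f)-S_n(\Phi f)\le\lambda_n(\bar f/s_{n+1})^{1/\alpha}$.*

*Proof.* By Seneta–Heyde, $Z_ns_n\to W\in(0,\infty)$. We use the following consequence three times:

> If $Y_n\ge0$ and $\mathbb E[Y_n\mid Z_n]\le a_n(1+Z_ns_n)$ for a deterministic summable sequence $(a_n)$, then $\sum_nY_n<\infty$ almost surely.

Indeed, $\sum_nY_n/(1+Z_ns_n)$ has finite mean.

First let $Y_n$ count the $v\in\Gamma(n)$ with $N_vs_{n+1}>1$. Its conditional mean is at most $Z_ns_{n+1}\mathbb E[\xi\langle\xi s_{n+1}\rangle]$. By (6), almost surely
$$N_vs_{n+1}\le1\quad\text{for all large }n\text{ and all }v\in\Gamma(n). \tag{10}$$

Next, Lemma 8 and $\sum_n\omega(s_n)<\infty$ show that $\sum_n\mathcal E_\infty(\Gamma(n),s_{n+1})<\infty$ almost surely. For large $n$, apply Lemma 9 with $V_0=\Gamma(n)$ and the orbit starting at $s_n$. By (10), no vertices are discarded. Together with $Z_ns_n\to W$, this gives random numbers $\gamma_n\to0$ such that
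$$|S_n(f)-W\bar f/s_n|\le\gamma_n(1+\bar f/s_n)\qquad\text{for all }f\in\mathcal F.$$
Applying this to the functions $f^+$ and $f^-$ of Lemma 4 proves (a) and (b).

For (c), take suprema over $\{f\in\mathcal C:\bar f\le s\}$, where $s\le\sigma$. Let $A$ be a family of $N$ independent copies of $\Gamma$. Lemma 4 and Proposition 5 give
$$\mathbb E\sup Q_A\le\min\big(1,\ \sigma^{-1}(Ns+(Ns)^\beta)\big)\le C(Ns)^\beta.$$
Put $\ell_j=\max_{N\le2^j}\mathbb E\sup\Lambda_A$. Then $\ell_0=0$. By (7) and independence of the two halves, $\ell_j\le2\ell_{j-1}+C(2^js)^{2\beta}$. Since $2\beta>1$,
$$\mathbb E\sup\Lambda_A\le C(Ns)^{2\beta}. \tag{11}$$
Define
$$\lambda_n=\sup_{f\in\mathcal C,\ 0<\bar f\le s_{n+1}}(\bar f/s_{n+1})^{-1/\alpha}\sum_{v\in\Gamma(n)}\mathbf 1_{\{N_vs_{n+1}\le1\}}\Lambda_{A_v}(f).$$
Split the range of $\bar f/s_{n+1}$ dyadically and apply (11). The resulting series converges because $1/\alpha<4/3<2\beta$, so
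$$\mathbb E[\lambda_n\mid Z_n]\le CZ_ns_{n+1}\,\mathbb E\big[\xi\langle\xi s_{n+1}\rangle^{2\beta-1}\big].$$
By (6), $\sum_n\lambda_n<\infty$ almost surely. Finally, $S_{n+1}(f)-S_n(\Phi f)=\sum_{v\in\Gamma(n)}\Lambda_{A_v}(f)$, so (10) gives (c). ∎

We now compare $P(\Gamma;B)$ with a quantity that depends only on the offspring law. For a finite target, with $p_n,g_n$ as in (3), and an integer $r\ge0$, put
$$U_n=\bar p_n/s_n,\qquad \tau=\min\{n\ge r:U_n\ge1\text{ or }p_n\equiv0\},\qquad \kappa_r(B)=\mathsf EU_\tau.$$
The time $\tau$ is a bounded stopping time for the labels.

We need two properties. First, $G(x)/x$ is nonincreasing. If $r\le n<\tau$, then $\bar g_n<s_{n+1}$, and hence
$$\mathsf E_nU_{n+1}=\bar g_n/s_{n+1}\le U_n<1. \tag{12}$$
Second, for every integer $k\ge0$,
$$n\le\tau\ \text{ and }\ \bar p_n\ge2s_{n+k}\quad\Longrightarrow\quad\mathsf E_nU_\tau\ge m^{-k}. \tag{13}$$
To prove this, put $Y_j=(\bar p_j/s_{j+k}-1)_+$. If $\bar g_j\le s_{j+k+1}$, then $Y_j=0$. Otherwise monotonicity of $G(x)/x$ gives
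$$Y_j\le\bar g_j/s_{j+k+1}-1\le\mathsf E_jY_{j+1}.$$
So $Y$ is a submartingale. Under the hypothesis of (13), optional stopping and (5) give $1\le Y_n\le\mathsf E_nY_\tau\le m^k\mathsf E_nU_\tau$.

**Proposition 11.** *Almost surely, for every sufficiently large $r$ and all finite targets $B$,*
$$\frac{\kappa_r(B)}{2MZ_r}\le P(\Gamma;B)\le M\kappa_r(B).$$

*Proof.* Fix a tree satisfying Proposition 10, and let $r\ge n_1$. By (3),
$$\mathsf E_nS_{n+1}(p_{n+1})-S_n(p_n)=S_{n+1}(g_n)-S_n(\Phi g_n)\ge0. \tag{14}$$
Thus, for every bounded stopping time $\nu$,
$$P(\Gamma;B)\le\mathsf ES_\nu(p_\nu). \tag{15}$$
At time $\tau$, either $p_\tau\equiv0$ or $U_\tau\ge1$. Hence $U_\tau/M\le S_\tau(p_\tau)\le MU_\tau$, and the upper bound follows.

For the lower bound, sum (14) from $r$ to $\tau-1$. Proposition 10(c) and (12) give
$$\mathsf ES_r(p_r)\ge\frac{\kappa_r(B)}M-\sum_{n\ge r}\lambda_n\,\mathsf E\big[U_n^{1/\alpha};\ n<\tau\big]. \tag{16}$$
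Suppose $r\le n<\tau$ and $U_n>0$. Let $k$ be least with $\bar p_n\ge2s_{n+k}$. Then $k\ge1$, and (5) gives $U_n\le2m^{-\alpha(k-1)}$. By (13),
$$U_n^{1/\alpha}\le4m\,\mathsf E_nU_\tau.$$
So each expectation in the sum in (16) is at most $4m\kappa_r(B)$. Once $\sum_{n\ge r}\lambda_n\le1/(8mM)$, we obtain $\mathsf ES_r(p_r)\ge\kappa_r(B)/(2M)$.

For $v\in\Gamma(r)$, the number $\mathsf Ep_r(\Gamma_v)$ is the probability that some ray through $v$ hits $B$. Hence $\mathsf ES_r(p_r)\le Z_rP(\Gamma;B)$. ∎

## 5. Proofs of the main results

### Proof of Theorem 2

Fix $r$ as in Proposition 11, and let $B$ be a finite target. By (12), $(U_{n\wedge\tau})_{n\ge r}$ is a supermartingale. Since $G(x)\ge x$, so is $(\bar p_n)$. Therefore
$$\kappa_r(B)\le\mathsf EU_r\le\bar P(B)/s_r,$$
which gives the upper bound.

If $\bar P(B)>0$, let $k\ge0$ be least with $\bar P(B)\ge2s_k$. Then $\bar P(B)\le Cs_k$. By (13) with $n=0$, we have $\kappa_r(B)\ge m^{-k}$. Since $s_k/s_{k+1}\to m$, we also have $s_k^{1+\eta}\le C_\eta m^{-k}$. This proves the lower bound for $\eta>0$.

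If $\mathbb E[\xi\log\xi]<\infty$, the Seneta–Heyde and Kesten–Stigum theorems together give $s_k\asymp m^{-k}$. The same argument then works with $\eta=0$. All these inequalities extend to general targets by Section 2.

Conversely, take uniform labels and $B=\{x:x_n\le a\}$. As $a\downarrow0$,
$$\frac{P(\Gamma;B)}{\bar P(B)}=\frac{1-(1-a)^{Z_n}}{G^n(a)}\longrightarrow\frac{Z_n}{m^n}.$$
If $\mathbb E[\xi\log\xi]=\infty$, the right side tends to zero almost surely. So $\eta=0$ is impossible. ∎

### Proof of Theorem 1

The implications (ii) ⇒ (iii) ⇒ (iv) are immediate.

**The one-sided bound, and (i) ⇒ (ii).** Suppose $\theta\le D\theta'$ with $D\ge1$. Given $s\in(0,1]$, put $p=s/G(s)$. Then $G(s)$ solves $x=G(px)$, so $\theta'(p)\ge G(s)/D$. By concavity, $G'(px)\ge x$ for $0\le x\le\theta'(p)$. Taking $x=G(s)/D$ gives
$$G(s)\le D\,G'(s/D). \tag{17}$$

By induction on (2), this implies $\mathbb Ef(\Gamma)\le D\,\mathbb Ef(\Gamma')$ for every $f\in\mathcal C$. Iterating (17) also gives
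$$\sigma=G^n(s_n)\le D\,(G')^n(s_n/D).$$
Thus $s_n\ge(G')^{-n}(\sigma/D)\ge cs_n'$ for some $c>0$, by (1). Hence there is $D_1\ge1$ such that $U_n\le D_1U_n'$ for all $n$ and all finite targets.

Take $r$ large enough for both trees, and use the stopping time $\tau'$ defined from the second offspring law. At that time, either $p_{\tau'}\equiv0$ or $U'_{\tau'}\ge1$. Apply (15) and Proposition 10(a) to $\Gamma$, and Proposition 11 to $\Gamma'$:
$$P(\Gamma;B)\le\mathsf ES_{\tau'}(p_{\tau'})\le MD_1\kappa'_r(B)\le2MM'D_1Z'_r\,P(\Gamma';B).$$
The constant does not depend on $B$, so the bound extends to all targets. Exchanging the trees gives (i) ⇒ (ii).

**The separating target, and (iv) ⇒ (i).** Suppose (i) fails. For a word $w=(\pi_1,\dots,\pi_n)$ with letters in $(0,1]$, put
$$H_w(y)=G\big(\pi_1G(\pi_2\cdots G(\pi_ny)\cdots)\big).$$
Then $H_w(1)$ is the annealed probability of reaching generation $n$ when the retention probabilities are $\pi_1,\dots,\pi_n$. We claim that, after possibly exchanging the trees:

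> **(S)** For every $x\in(0,1)$ and $\eta>0$, there are a nonempty word $w$ and $y\in(0,1)$ with $H_w(y)\ge x$ and $H'_w(1)\le\eta$.

Put $a_n=G^{-n}(1/2)$ and $a'_n=(G')^{-n}(1/2)$. If $t\le(m')^{-j}a'_n$, then $t\le a'_{n+j}$, so $(G')^n(t)\le a'_j$. Consequently, for any sequences $t_k$ and $n_k$,
$$t_k/a'_{n_k}\to0\quad\Longrightarrow\quad(G')^{n_k}(t_k)\to0. \tag{18}$$

*Case 1: $a_n$ and $a'_n$ are not comparable.* By symmetry, assume $a_n/a'_n\to0$ along a subsequence. For large $n$ in that subsequence, take $y=1/2$ and the word $w=(1,\dots,1,2G^{-n}(x))$ of length $n$. Then $H_w(y)=x$. By (1) and (18),
$$H'_w(1)=(G')^n\big(2G^{-n}(x)\big)\to0.$$

*Case 2: $a_n\asymp a'_n$.* Since (i) fails, by symmetry there are $q_k$ with $\theta(q_k)>k\theta'(q_k)$. As $\theta(1)=\theta'(1)=1$, we have $q_k<1$. So $y_k=\theta(q_k)$ lies in $(0,1)$.

Let $n_k\ge0$ be least with $G^{-n_k}(x)\le y_k$. Minimality and (1) give $y_k\le C_xa_{n_k}$, so $\theta'(q_k)/a'_{n_k}\to0$. Let $w$ consist of $n_k$ ones followed by $l$ copies of $q_k$. Then
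$$H_w(y_k)=G^{n_k}(y_k)\ge x,\qquad \lim_{l\to\infty}H'_w(1)=(G')^{n_k}\big(\theta'(q_k)\big).$$
By (18), taking first $k$ and then $l$ large proves (S).

Now start with $x_1=1/2$. Use (S) repeatedly to choose words $w_k$ and numbers $x_{k+1}\in(0,1)$ such that
$$H_{w_k}(x_{k+1})\ge x_k,\qquad H'_{w_k}(1)\le k^{-1}(m')^{-(|w_1|+\dots+|w_{k-1}|)}.$$
Let $B$ be the product target given by the infinite word $w_1w_2\cdots$. Monotonicity gives $H_{w_1\cdots w_k}(1)\ge1/2$. Since $H'_w(t)\le(m')^{|w|}t$, we also have $H'_{w_1\cdots w_k}(1)\le1/k$. Hence
$$\bar P(B)\ge1/2,\qquad \bar P'(B)=0.$$
By Theorem 2, $B$ is almost surely nonpolar for $\Gamma$ and almost surely polar for $\Gamma'$. So (iv) fails. ∎

### Proof of Corollary 3

All the laws in question satisfy (H). Since $\theta(p)>0$ exactly when $p>1/m$, condition (i) forces $m=m'$. Put
$$\psi(s)=m-\frac{G(s)}s=\sum_{k\ge1}\mathbb P(\xi>k)\big(1-(1-s)^k\big).$$
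For $p>1/m$ we have $\psi(p\theta(p))=m-1/p$. Write $x=p-1/m$.

(a) Use $1-(1-s)^k\asymp\min(1,ks)$. For $1<a<2$, this gives $\psi(s)\asymp s^{a-1}$, so $\theta(p)\asymp x^{1/(a-1)}$. For $a=2$, it gives $\psi(s)\asymp s\log(e/s)$, so $\theta(p)\asymp x/\log(e/x)$. Apply Theorem 1.

(b) Here $\psi(s)\sim(c/b)\log^{-b}(1/s)$ as $s\downarrow0$. Therefore, as $p\downarrow1/m$,
$$\log\frac1{\theta(p)}\sim\Big(\frac{c}{b(m-1/p)}\Big)^{1/b}.$$
If $c\ne c'$, condition (i) fails. ∎
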